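\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}

\title{Solutions in distinct integers to equations\\ of genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Let $R(N)$ be the largest size of a subset of $[1,N]$ in which a given
translation-invariant linear equation has no solution in distinct integers.
We show that every equation of genus at least three satisfies
$R(N)=O(N^{1/2-\varepsilon})$ for some $\varepsilon>0$, and that for almost
all such equations $\varepsilon$ has to be small. For the symmetric ones we
find the best $\varepsilon$ up to a factor depending only on the number of
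variables. The behavior of $R(N)$ for most equations of genus at least three
was left open by T.~Ko\'sciuszko.
\end{abstract}

\section*{Introduction}
A linear equation
\begin{equation}\label{general}
a_1x_1+\dotsb+a_sx_s=0
\end{equation}
with non-zero integer coefficients is called invariant if the coefficients add
up to zero. All equations below are invariant. Such an equation has a solution
in every non-empty set, so before asking how large a set avoiding it can be,
one has to decide which solutions to ignore. Ruzsa \cite{ruzsa} considered two
choices. The first is to ignore a solution if the coefficients of the variables
taking any one value add up to zero. The second is to ignore every solution in
which two variables are equal. The sizes of the largest subsets of $[1,N]$
with no other solutions are denoted by $r(N)$ and $R(N)$ respectively.

The genus of \eqref{general} is the largest number of blocks, each of sum zero,
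into which the coefficients can be split. Ruzsa proved that $r(N)=O(N^{1/m})$
for equations of genus~$m$. He also saw that no such bound holds for $R(N)$.
The symmetric equation
\begin{equation}\label{symmetric}
b_1(x_1-x_1')+\dotsb+b_k(x_k-x_k')=0,\qquad b_1,\dotsc,b_k>0,
\end{equation}
has genus $k$ and satisfies $R(N)=O(N^{1/2})$ if $k\geq 2$, but specially
chosen coefficients bring the exponent arbitrarily close to $1/2$. For
$k\geq 3$ Bukh \cite{bukh_eq,bukh_dilates} improved the upper bound to
$O(N^{1/2-c(k)/\log\norm{b}_1})$, where $\norm{b}_1=\sum\abs{b_i}$. Gir\~ao,
Hurley, Illingworth and Michel \cite{ghim} extended the bound $O(N^{1/2})$ to
all equations of genus at least two.

Ko\'sciuszko \cite{kosciuszko} showed that $r(N)=\Omega(N^{1/k-\varepsilon})$
for almost all equations~\eqref{symmetric}. He pointed out that the behavior of
$R(N)$ is unknown for most equations of genus at least three, and suspected
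that it is usually very different from that of $r(N)$. We show that for these
equations the exponent of $R(N)$ is always less than $1/2$, and almost always
close to~$1/2$. In estimates for $R(N)$ the implied constants may depend on the
equation.
\begin{theorem}\label{thmupper}
There is an absolute constant $c>0$ such that every equation \eqref{general} of
genus at least three satisfies
\begin{equation*}
R(N)=O\bigl(N^{\frac12-\frac{c}{\log\norm{a}_1}}\bigr).
\end{equation*}
\end{theorem}

The lower bound involves a homogeneous version of Tao's rational complexity
\cite{tao}. For non-zero integers $a,b_1,\dotsc,b_l$ let
$D(a;b_1,\dotsc,b_l)$ be the least $D\geq 1$ such that
\begin{equation*}
a=\frac{P(b_1,\dotsc,b_l)}{Q(b_1,\dotsc,b_l)}
\end{equation*}
for some homogeneous polynomials $P,Q$ with $\deg Q+1=\deg P\leq D$ and with
integer coefficients of absolute value at most $2^D$. Taking $P=az_1$ and the
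constant $Q=b_1$, we see that
\begin{equation}\label{trivialD}
D(a;b_1,\dotsc,b_l)\leq 1+\log_2\max(\abs{a},\abs{b_1}).
\end{equation}
\begin{theorem}\label{thmlower}
Suppose that $s\geq 3$ and $a_3,\dotsc,a_s\in\{\pm b_1,\dotsc,\pm b_l\}$. If
$D=D(a_1;b_1,\dotsc,b_l)$, then equation \eqref{general} satisfies
\begin{equation*}
R(N)=\Omega\bigl(N^{\frac12-\frac{C(s,l)}{D}}\bigr).
\end{equation*}
\end{theorem}

To apply this to a typical equation, fix a partition of $\{1,\dotsc,s\}$ into
$m\geq 3$ blocks of size at least two, with $1$ and $2$ in the same block.
There are $\Theta(H^{s-m})$ equations with $\abs{a_i}\leq H$ in which every
block has sum zero. They give rise to $O(H^{s-m-1})$ tuples
$(a_3,\dotsc,a_s)$, and for each tuple only $O(1)$ values of $a_1$ keep
$D(a_1;a_3,\dotsc,a_s)$ below a given constant. Hence, for every
$\varepsilon>0$, all but a proportion $O(1/H)$ of these equations satisfy
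$R(N)=\Omega(N^{1/2-\varepsilon})$, whereas $r(N)=O(N^{1/m})$.

For symmetric equations theorem~\ref{thmlower} gives the true order of the
distance from the exponent to~$1/2$, whatever the coefficients are.
\begin{theorem}\label{thmsym}
Let $k\geq 3$ and $D=\max_i D\bigl(b_i;(b_j)_{j\neq i}\bigr)$. There are
positive $c$ and $C$, depending only on $k$, such that equation
\eqref{symmetric} satisfies
\begin{equation*}
R(N)=\Omega\bigl(N^{\frac12-\frac{C}{D}}\bigr)
\qquad\text{and}\qquad
R(N)=O\bigl(N^{\frac12-\frac{c}{D}}\bigr).
\end{equation*}
Moreover, $c(\log H)^{1/(k-2)}\leq D\leq C(\log H)^{1/(k-2)}$ for all but
$o(H^k)$ of the tuples $(b_1,\dotsc,b_k)\in[1,H]^k$.
\end{theorem}

The role of $D$ is easiest to see for equation \eqref{symmetric} with $k=3$.
Write $t\cdot A=\{tx:x\in A\}$. If $A$ contains no solution in distinct
integers, then any two representations of a number as $b_1x_1+b_2x_2+b_3x_3$ by
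distinct elements of $A$ must overlap. So we expect the sum to determine one of
the variables, say $x_1$. Then
\begin{equation*}
\abs{A}\,\abs{b_2\cdot A+b_3\cdot A}=O(N)
\qquad\text{and}\qquad
\abs{b_1\cdot A+b_2\cdot A}=\abs{A}^2.
\end{equation*}
If $\abs{A}$ is close to $N^{1/2}$, the first sumset is hardly larger than $A$,
while the second is as large as it can be. Thus $A$ resembles a vector space
over a field that contains $b_3/b_2$ but not $b_1/b_2$. There is no such field,
and $D$ measures how much arithmetic it takes to notice this.

Several ingredients come from earlier work. The passage to a subset of small
doubling by means of the Balog--Szemer\'edi--Gowers theorem is from
\cite{bukh_eq}, and the case $l=1$ of lemma~\ref{lemdilates} below is Bukh's
inequality for sums of dilates \cite{bukh_dilates}. The sets of polynomial
values used for theorem~\ref{thmlower} go back to Konyagin and {\L}aba
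\cite{kl}. Tao \cite{tao} used such sets, together with an entropy form of
lemma~\ref{lemdilates} having $D^l$ in place of $D$, to estimate sum-difference
exponents. Li \cite{li} recently made Tao's estimates sharp. He shares the cost
of interpolating one polynomial among many elements, and he compares sets of
polynomial values of nearby degrees. Lemma~\ref{lemdilates} and the choice of
the degree in the proof of theorem~\ref{thmlower} rest on the same two
principles, for which we claim no priority. We prove the statements that we
need in full.

\section*{Proof}
We begin by recalling the standard facts about sumsets that we use. Next we
show that a large solution-free set has the structure described above, and then
we bound sums of dilates in terms of~$D$. These two steps give the upper
bounds. The construction and the estimate of $D$ for typical coefficients come
last.

Below $iX$ is the $i$-fold sumset of $X$, and $X^n$ is the Cartesian power. We
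write $E(X,Y)$ for the number of solutions to $x-x'=y-y'$ with $x,x'\in X$ and
$y,y'\in Y$.
\begin{lemma}[Pl\"unnecke, Ruzsa; see \cite{taovu}, chapters 2 and 6]
\label{lemruzsa}
Let $X,Y,Z\subset\Q$ be finite and non-empty.
\begin{itemize}
\item[\textup{(a)}] $\abs{X+Z}\abs{Y}\leq\abs{X-Y}\abs{Y+Z}$.
\item[\textup{(b)}] $Y$ is covered by at most $\abs{X+Y}/\abs{X}$ translates of
$X-X$.
\item[\textup{(c)}] If $\abs{X+X}\leq K\abs{X}$, then
$\abs{iX-jX}\leq K^{i+j}\abs{X}$ for all $i,j\geq 1$.
\end{itemize}
\end{lemma}
\begin{lemma}[Balog, Szemer\'edi, Gowers; see \cite{taovu}, section 2.5]
\label{lembsg}
There is an absolute constant $C$ such that if $X\subset\Z$ is finite,
$K\geq 2$ and $E(X,X)\geq\abs{X}^3/K$, then some $X'\subset X$ satisfies
$\abs{X'}\geq K^{-C}\abs{X}$ and $\abs{X'+X'}\leq K^C\abs{X'}$.
\end{lemma}

Call a set solution-free if it contains no solution to \eqref{general} in
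distinct integers. Suppose that the coefficients are split into $m\geq 3$
blocks of sum zero. List the variables of the $j$-th block as
$x_{j,1},\dotsc,x_{j,s_j}$, those with positive coefficients first. For $t<s_j$
let $\sigma_{j,t}$ be the sum of the first $t$ coefficients of the block. Then
$1\leq\sigma_{j,t}\leq\norm{a}_1$, and partial summation turns \eqref{general}
into
\begin{equation}\label{telescoped}
\sum_{j=1}^m\sum_{t=1}^{s_j-1}\sigma_{j,t}(x_{j,t}-x_{j,t+1})=0.
\end{equation}
Put $\sigma_{j,t}=\sigma_{j,s_j-1}$ for $s_j\leq t\leq s$. We call
\begin{equation*}
L_t(y)=\sigma_{1,t}y_1+\dotsb+\sigma_{m,t}y_m,\qquad 1\leq t\leq s,
\end{equation*}
the associated forms. If \eqref{symmetric} is split into its $k$ pairs, then
every associated form is $b_1y_1+\dotsb+b_ky_k$.

The first estimate of the next lemma already gives the bound $O(N^{1/2})$ of
\cite{ghim}. The second is where a third block is needed.
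\begin{lemma}\label{lempeel}
There is a $\delta>0$, depending only on the equation, with the following
property. If $A\subset[1,N]$ is a solution-free set of $M\geq 1$ elements, then
there are an associated form $b_1y_1+\dotsb+b_my_m$ and an index $i$ such that
\begin{equation*}
\abs{b_i\cdot A+b_j\cdot A}\geq\delta M^2
\qquad\text{and}\qquad
E(b_j\cdot A,b_{j'}\cdot A)\geq\delta M^5/N
\end{equation*}
whenever $i,j,j'$ are distinct.
\end{lemma}
\begin{proof}
We first find $t$, $i$ and a set $Y\subset A^m$ of at least $\eta M^m$ tuples,
where $\eta=\eta(s)>0$, on which the value of $L_t(y)$ determines~$y_i$. If
$M<m$, a single tuple will do. Otherwise start with all the $m$-tuples of
distinct elements of $A$, of which there are at least $(M/m)^m$. By a fiber we
mean the set of all remaining tuples on which a given form $L_t$ takes a given
value. Call a non-empty fiber thin if there is a set of at most $ms$ integers
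that contains an entry of each of its tuples. Delete thin fibers one at a time
for as long as possible.

Suppose that some tuple $y^{(1)}$ survives. Since no fiber is thin any more, we
can choose surviving tuples $y^{(2)},\dotsc,y^{(s+1)}$ in turn so that
\begin{equation*}
L_t(y^{(t)})=L_t(y^{(t+1)}),\qquad 1\leq t\leq s,
\end{equation*}
and so that no entry is used twice. Put $x_{j,t}=y_j^{(t)}$ for $t<s_j$, and
$x_{j,s_j}=y_j^{(s+1)}$. Adding up the $s$ equalities gives \eqref{telescoped},
which is impossible because $A$ is solution-free.

Hence all the tuples are deleted. In each deleted fiber a proportion of at
least $1/(m^2s)$ of the tuples have the same entry in the same position~$i$.
Keep only these, and sort the fibers by the pair $(t,i)$. Let $Y$ consist of the
tuples kept for the pair that has the most of them. Each value of $L_t$
accounts for at most one deleted fiber of $L_t$, so $Y$ is as required. Write
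$L_t(y)=b_1y_1+\dotsb+b_my_m$.

Fix all the coordinates except $y_i$ and $y_j$ so that at least $\eta M^2$
tuples of $Y$ remain. On these tuples $b_iy_i+b_jy_j$ determines $y_i$, and
therefore $y_j$. This proves the first estimate.

Now fix all the coordinates except $y_i,y_j,y_{j'}$ so that at least $\eta M^3$
tuples remain, and group them by the value of $y_i$. At least $\eta M/2$ groups
have $\eta M^2/2$ or more tuples. The sets of values of $L_t$ on different
groups are disjoint subsets of $[1,m\norm{a}_1N]$. So on one of these large
groups $b_jy_j+b_{j'}y_{j'}$ takes at most $2m\norm{a}_1N/(\eta M)$ values, and
the Cauchy--Schwarz inequality gives
\begin{equation*}
E(b_j\cdot A,b_{j'}\cdot A)\geq\frac{\eta^3M^5}{8m\norm{a}_1N}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemstructure}
There is an absolute constant $C$ with the following property. Let
$A\subset[1,N]$ be a non-empty solution-free set, and let
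$K=\max(2,1/\delta,N/\abs{A}^2)$. Then there are a set $B\subset A$ with
$\abs{B}\geq K^{-C}\abs{A}$, an associated form $b_1y_1+\dotsb+b_my_m$ and an
index $i$ such that
\begin{equation*}
\abs{b_i\cdot B+b_j\cdot B}\geq\abs{B}^2/K
\qquad\text{and}\qquad
\abs{b_j\cdot B+b_{j'}\cdot B}\leq K^C\abs{B}
\end{equation*}
for all $j,j'\neq i$, including $j=j'$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz $E(b\cdot A,b'\cdot A)\leq E(A,A)$ for all non-zero $b,b'$.
Thus lemma~\ref{lempeel} gives $E(A,A)\geq\abs{A}^3/K^2$, and
lemma~\ref{lembsg} yields a set $B\subset A$ with
$\abs{B}\geq K^{-O(1)}\abs{A}$ and $\abs{B+B}\leq K^{O(1)}\abs{B}$. In
particular $N\leq K^{O(1)}\abs{B}^2$.

Choose the form and the index $i$ by applying lemma~\ref{lempeel} once more,
this time to~$B$. It remains to bound $\abs{b_j\cdot B+b_{j'}\cdot B}$ for
$j\neq j'$. Let $Z=b_j\cdot(B-B)\cap b_{j'}\cdot(B-B)$. Then
\begin{equation*}
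\abs{Z}\abs{B}^2\geq E(b_j\cdot B,b_{j'}\cdot B)\geq K^{-O(1)}\abs{B}^3,
\end{equation*}
and parts (a) and (c) of lemma~\ref{lemruzsa} show that
\begin{equation*}
\abs{b_j\cdot B+b_{j'}\cdot B}
\leq\frac{\abs{b_j\cdot B-Z}\abs{Z+b_{j'}\cdot B}}{\abs{Z}}
\leq\frac{\abs{2B-B}^2}{\abs{Z}}\leq K^{O(1)}\abs{B}.\qedhere
\end{equation*}
\end{proof}

We turn to sums of dilates. Given a set $\Lambda\subset\Q$, consider programs
that start from their inputs and the number zero. An operation forms $x+y$,
$x-y$ or $\lambda x$, where $\lambda\in\Lambda$, from numbers $x,y$ that are
already available. The sequence of operations does not depend on the inputs.
For example, multiplication by a fixed integer $q$ takes $O(\log(2+\abs{q}))$
operations, by repeated doubling.
\begin{lemma}\label{lemprogram}
Let $B\subset\Q$ be a finite non-empty set such that
$\abs{B+\lambda\cdot B}\leq K\abs{B}$ for all $\lambda\in\Lambda\cup\{1\}$. Let
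$T$ be a lower triangular $n\times n$ matrix all of whose diagonal entries
equal~$\theta$. If the map $x\mapsto Tx$ can be computed with $u$ operations,
then
\begin{equation*}
\abs{B+\theta\cdot B}\leq K^{3+7u/n}\abs{B}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $U=B-B$. By parts (b) and (c) of lemma~\ref{lemruzsa} the set $U+U=U-U$ is
covered by at most $\abs{3B-2B}/\abs{B}\leq K^5$ translates of $U$. For
$\lambda\in\Lambda$ the set $\lambda\cdot B$ is covered by at most $K$
translates of $U$, and so $\lambda\cdot U$ is covered by at most $K^7$ of them.

Let the input $x$ range over $B^n$. Each of its coordinates lies in one
translate of $U$. By induction on the number of operations, $B^n$ splits into
at most $K^{7u}$ parts, on each of which every number computed by the program
stays in one translate of $U$. Hence $T(B^n)$ is covered by at most $K^{7u}$
translates of $U^n$, and
\begin{equation*}
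\abs{B^n+T(B^n)}\leq K^{7u}\abs{B+U}^n\leq K^{7u+3n}\abs{B}^n.
\end{equation*}

On the other hand, select one representation $y+\theta x$ with $x,y\in B$ for
each element of $B+\theta\cdot B$. If all the pairs
$(x_1,y_1),\dotsc,(x_n,y_n)$ are selected ones, then they can be read off from
the vector $y+Tx$ one after another, since $T$ is triangular. Therefore
$\abs{B^n+T(B^n)}\geq\abs{B+\theta\cdot B}^n$.
\end{proof}

\begin{lemma}\label{lemdilates}
Let $D=D(a;b_1,\dotsc,b_l)$. If a finite non-empty set $B\subset\Q$ satisfies
$\abs{b_1\cdot B+b_j\cdot B}\leq K\abs{B}$ for $1\leq j\leq l$, then
\begin{equation*}
\abs{a\cdot B+b_1\cdot B}\leq K^{C(l)D}\abs{B}.
\end{equation*}
\end{lemma}
\begin{proof}
In this proof the implied constants depend only on $l$. Let
$\lambda_j=b_j/b_1$ for $2\leq j\leq l$, and let $\Lambda$ be the set of these
numbers. Then $a/b_1=\alpha/\beta$, where $\alpha$ and $\beta$ are values at
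$(\lambda_2,\dotsc,\lambda_l)$ of integer polynomials of degree at most $D$
with coefficients bounded by $2^D$. By lemma~\ref{lemruzsa}(a)
\begin{equation*}
\abs{a\cdot B+b_1\cdot B}=\abs{\beta\cdot B+\alpha\cdot B}
\leq\abs{B-\beta\cdot B}\abs{B+\alpha\cdot B}/\abs{B}.
\end{equation*}
Since $-\beta$ has the same form as $\alpha$, it is enough to show that
$\abs{B+\alpha\cdot B}\leq K^{O(D)}\abs{B}$.

Let $h$ be the least positive integer with $h^4>D$, so that $h\geq 2$ and
$h^4\leq 16D$. Put $\lambda_1=2$. Writing the coefficients in binary, we
express $\alpha$ as a signed sum of products
$\lambda_1^{e_1}\dotsm\lambda_l^{e_l}$ over distinct vectors $e$ with
$0\leq e_j<h^4$. Writing the exponents in base $h$, we get $\alpha=g(\mu)$.
Here $\mu=(\mu_1,\dotsc,\mu_d)$ is the list of the $d=4l$ numbers
$\lambda_j,\lambda_j^h,\lambda_j^{h^2},\lambda_j^{h^3}$, and $g$ is a
polynomial with coefficients $0,\pm1$ and of degree less than $h$ in each
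variable. Multiplication by any $\mu_i$ takes at most $h^3$ operations.

Let $n=h^d$ and $q=((2h-1)!)^d$. To a vector $x$ indexed by
$e\in\{0,\dotsc,h-1\}^d$ assign the polynomial
\begin{equation*}
f(z)=\sum_e x_e(z-\mu)^e,\qquad\text{where }
(z-\mu)^e=\prod_{i=1}^d(z_i-\mu_i)^{e_i}.
\end{equation*}
Let $(Tx)_e$ be the coefficient of $(z-\mu)^e$ in the expansion of $qgf$
around~$\mu$. In the lexicographic order $T$ is a lower triangular $n\times n$
matrix whose diagonal entries equal $qg(\mu)=q\alpha$. We compute $Tx$ in five
stages.
\begin{enumerate}
\item Expand $f$ in powers of $z$.
\item Evaluate $f$ at all the points of $\{0,\dotsc,2h-1\}^d$.
\item Multiply the value at each point $p$ by the fixed integer $g(p)$.
\item Find the coefficients of $qgf$ by interpolation. This is possible because
$gf$ has degree less than $2h$ in each variable.
\item Expand $qgf$ in powers of $z-\mu$.
\end{enumerate}

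Since $\abs{g(p)}\leq h^{O(h)}$, the third stage takes $O(h^{d+1}\log h)$
operations. The other stages are done one variable at a time, so each consists
of $O(h^{d-1})$ tasks involving a polynomial in one variable of degree less
than $2h$. In the first and the last stage the task is a shift of the variable
by $\pm\mu_i$. Horner's rule does it with $O(h^2)$ additions, subtractions and
multiplications by $\mu_i$, that is, with $O(h^5)$ operations. In the second
stage the task is to apply a Vandermonde matrix with nodes $0,\dotsc,2h-1$. In
the fourth it is to apply $(2h-1)!$ times the inverse of that matrix. Lagrange's
formula has the denominators $\pm p!\,(2h-1-p)!$, which divide $(2h-1)!$. So
both matrices have $O(h^2)$ integer entries of size $h^{O(h)}$, and each task
takes $O(h^3\log h)$ operations.

The total is $O(h^{d+4})=O(Dn)$ operations, and lemma~\ref{lemprogram} gives
$\abs{B+q\alpha\cdot B}\leq K^{O(D)}\abs{B}$. Since
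$\log q=O(h\log h)=O(D)$, the same lemma with $n=1$ gives
$\abs{B-q\cdot B}\leq K^{O(D)}\abs{B}$. Hence
\begin{equation*}
\abs{B+\alpha\cdot B}=\abs{q\cdot B+q\alpha\cdot B}
\leq\frac{\abs{q\cdot B-B}\abs{B+q\alpha\cdot B}}{\abs{B}}
\leq K^{O(D)}\abs{B}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmupper}]
Split the coefficients into three blocks of sum zero. Let $A\subset[1,N]$ be a
non-empty solution-free set, and take $K$, $B$, the form and the index $i$ from
lemma~\ref{lemstructure}. Fix $j\neq i$. By \eqref{trivialD} we have
$D(b_i;b_j)=O(\log\norm{a}_1)$, so lemma~\ref{lemdilates} with $l=1$ yields
\begin{equation*}
\abs{B}^2/K\leq\abs{b_i\cdot B+b_j\cdot B}\leq K^{O(\log\norm{a}_1)}\abs{B}.
\end{equation*}
Thus $\abs{A}\leq K^\Gamma$, where $\Gamma\geq 1$ is an absolute constant times
$\log\norm{a}_1$. If $K\neq N/\abs{A}^2$, then $\abs{A}$ is bounded in terms of
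the equation. Otherwise $N\geq\abs{A}^{2+1/\Gamma}$, and so
$\abs{A}\leq N^{1/2-1/(6\Gamma)}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmlower}]
As $R(N)\geq 1$, we may assume that $D>4s$. Write the left side of
\eqref{general} as
\begin{equation*}
L(x)=a_1(x_1-x_2)+\sum_{j=3}^s a_j(x_j-x_2).
\end{equation*}
Let $V_n$ be the set of values at $b=(b_1,\dotsc,b_l)$ of the homogeneous
polynomials of degree $n$, zero included, whose coefficients are integers
bounded by $2^{sn}$. Clearly $\abs{V_n}\geq 3$. If $x_1,\dotsc,x_s\in V_n$, then
\begin{equation*}
x_1-x_2=Q(b)\qquad\text{and}\qquad\sum_{j=3}^s a_j(x_j-x_2)=P(b),
\end{equation*}
where $Q$ and $P$ are homogeneous of degrees $n$ and $n+1$, and have
coefficients bounded by $2s\cdot 2^{sn}\leq 2^{s(n+1)}$. This has two
consequences. First, $b_1Q(b)$ and $P(b)$ lie in $V_{n+1}$, so $L$ takes at
most $\abs{V_{n+1}}^2$ values on $V_n^s$. Second, if $L(x)=0$ and
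$x_1\neq x_2$, then $a_1=-P(b)/Q(b)$, and so $D\leq s(n+1)$.

We now choose $n$. Let $u=\lfloor(D-1)/(2s)\rfloor$, so that $u\geq D/(4s)$.
Given a monomial of degree $2u$, round its exponents down to multiples of
$\lceil u/l\rceil$. The result has degree greater than $u$, and there are at
most $(2l+1)^l$ possible results. Choosing a divisor of degree $u$ of each, we
obtain at most $(2l+1)^l$ monomials of degree $u$, one of which divides any
given monomial of degree $2u$. Furthermore, every integer bounded by $2^{2su}$
equals $v+2^{su}v'$ for some integers $v,v'$ bounded by $2^{su}$. Hence
$V_{2u}$ is contained in a sum of at most $C_0=2(2l+1)^l$ dilates of $V_u$, and
$\log\abs{V_{2u}}\leq C_0\log\abs{V_u}$. It follows that
\begin{equation}\label{slowgrowth}
\log\abs{V_{n+1}}\leq C_0^{1/u}\log\abs{V_n}
\end{equation}
for some $n$ with $u\leq n<2u$. Put $V=V_n$, $W=L(V^s)$ and
$w=\abs{V_{n+1}}^2$. Then $\abs{W}\leq w$. Since $s(n+1)\leq 2su<D$, every
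solution to \eqref{general} in $V$ has $x_1=x_2$.

It remains to move a power of $V$ into a short interval, which is done as in
Ruzsa's modelling lemma. Let $t$ be large, and let $p$ be a prime with
$w^t<p\leq 2w^t$. Then $p$ divides no non-zero element of $W$. By the union
bound there is a $\xi\in\Z^t$ such that
$\langle\xi,y\rangle\not\equiv 0\pmod p$ for every non-zero $y\in W^t$. For
$x\in V^t$ let $\phi(x)\in[1,p]$ be the residue of $\langle\xi,x\rangle$.

Suppose that $x_1,\dotsc,x_s\in V^t$ and $\sum a_j\phi(x_j)=0$. The vector
$\sum a_jx_j$ lies in $W^t$, so it vanishes by the choice of $\xi$. Looking at
each coordinate we get $x_1=x_2$. Thus $\phi(V^t)$ is solution-free. The case
$x_2=\dotsb=x_s$ shows also that $\phi$ is injective. Therefore
$R(2w^t)\geq\abs{V}^t$ for all large $t$, and $R(N)=\Omega(N^\gamma)$ with
$\gamma=\log\abs{V}/\log w$. Finally, \eqref{slowgrowth} gives
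\begin{equation*}
\gamma\geq\tfrac12C_0^{-1/u}\geq\frac12-\frac{2s\log C_0}{D}.\qedhere
\end{equation*}
\end{proof}

One more lemma is needed to deal with typical coefficients.
\begin{lemma}\label{lemdivide}
Let $H$ be large in terms of $k$. Let $G(z_1,\dotsc,z_{k-1})$ be the product of
a monomial and a non-zero integer polynomial of degree at most $2\sqrt{\log H}$
with coefficients bounded by~$H$. If $b$ is chosen uniformly from $[1,H]^k$,
then $b_k$ divides $G(b_1,\dotsc,b_{k-1})$ with probability at most
$H^{-0.64}$.
\end{lemma}
\begin{proof}
By the Schwartz--Zippel lemma the number $g=G(b_1,\dotsc,b_{k-1})$ is zero with
probability at most $2\sqrt{\log H}/H$. Otherwise it has
$\omega=O((\log H)^{3/2})$ distinct prime factors, of which the monomial
contributes $O(\log H)$. The number of its divisors in $[1,H]$ is then at most
\begin{equation*}
\sum_{v\mid g}\Bigl(\frac Hv\Bigr)^{0.35}
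\leq H^{0.35}\prod_{p\mid g}\frac{1}{1-p^{-0.35}}
\leq H^{0.35}\exp\bigl(O(\omega^{0.65})\bigr)=H^{0.35+o(1)}.
\end{equation*}
Since $b_k$ is independent of $g$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmsym}]
The lower bound on $R(N)$ is theorem~\ref{thmlower} with $a_1=b_i$ and
$a_2=-b_i$, where $i$ attains the maximum in the definition of $D$. For the
upper bound split \eqref{symmetric} into its $k$ pairs, and apply
lemma~\ref{lemstructure} to a solution-free set $A$. Whichever index $i$ it
returns, lemma~\ref{lemdilates} applies to $b_i$ and the other $k-1$
coefficients, and gives $\abs{B}^2/K\leq K^{O_k(D)}\abs{B}$. So
$\abs{A}\leq K^{O_k(D)}$, and we conclude as in the proof of
theorem~\ref{thmupper}.

Now let $b$ be uniform in $[1,H]^k$, and put $\Delta=(\log H)^{1/(k-2)}$. From
here on the implied constants depend only on $k$. By symmetry it suffices to
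show that $D_1=D(b_1;b_2,\dotsc,b_k)$ is of order $\Delta$ with probability
$1-o(1)$.

Let $n=\lfloor c\Delta\rfloor$, where $0<c\leq 1$, and suppose that
$D_1\leq n$. Then a non-zero homogeneous polynomial
$z_1Q(z_2,\dotsc,z_k)-P(z_2,\dotsc,z_k)$ of degree at most $n$, with
coefficients bounded by $2^n$, vanishes at $b$. Let $G$ be the coefficient of
the lowest power of $z_k$ occurring in it. Then $b_k$ divides
$G(b_1,\dotsc,b_{k-1})$. As $G$ is homogeneous and has degree at most one in
$z_1$, the number of possibilities for $G$ is at most
\begin{equation*}
(n+1)(2^{n+1}+1)^{2(n+1)^{k-3}}=\exp\bigl(O(n^{k-2})\bigr),
\end{equation*}
which is less than $H^{1/2}$ if $c$ is small. Lemma~\ref{lemdivide} applies to
each of them. Indeed, for $k\geq 4$ we have $n\leq\sqrt{\log H}$, and for $k=3$
the polynomial $G$ is a power of $z_2$ times a polynomial of degree at most
one. Hence $D_1>n$ with probability $1-o(1)$.

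For $k=3$ the bound $D_1=O(\Delta)$ is \eqref{trivialD}, so let $k\geq 4$. This
time put $n=\lceil\Delta\rceil$. Let $\nu=\Theta(n^{k-3})$ be the number of
monomials of degree $n$ in $z_2,\dotsc,z_{k-1}$, and let
$w=\lceil H^{0.6/\nu}\rceil$. Note that $\nu=o(\log H)$ and $\log w=O(n)$. Let
$\mathcal{G}$ be the set of combinations of these monomials with coefficients
in $\{0,\dotsc,w-1\}$. Then
\begin{equation*}
\abs{\mathcal{G}}\geq H^{0.6}\qquad\text{and}\qquad
\abs{\mathcal{G}-\mathcal{G}}\leq(2w)^\nu\leq 4^\nu H^{0.6}=H^{0.6+o(1)}.
\end{equation*}
By lemma~\ref{lemdivide}, with probability $1-o(1)$ there is no non-zero
$G\in\mathcal{G}-\mathcal{G}$ for which $b_k$ divides $b_2^{10n}G(b)$. Assume
this, and consider the polynomials
\begin{equation*}
\sum_{j=0}^{10n-1}G_j\,z_2^{10n-1-j}z_k^j,\qquad G_j\in\mathcal{G}.
\end{equation*}
They are homogeneous of degree $11n-1$ and have coefficients in
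$\{0,\dotsc,w-1\}$. Any two of them take different values at $b$, as one sees
by taking the least $j$ at which they differ and reducing modulo $b_k^{j+1}$.
So the set $V$ of their values has at least $H^{6n}$ elements.

There are at least $H^{12n}$ pairs $(v,v')\in V^2$, and for each of them
$b_1v+b_2v'$ is a non-negative integer not exceeding
$20n\nu wH^{11n}=H^{11n+o(1)}$. Two different pairs must give the same integer,
and then $b_1(v_1-v_2)=b_2(v_2'-v_1')\neq 0$. This expresses $b_1$ as a
quotient of values of homogeneous polynomials of degrees $11n$ and $11n-1$ with
coefficients bounded by $w$. Therefore
$D_1\leq\max(11n,\lceil\log_2w\rceil)=O(\Delta)$.
\end{proof}

\section*{Conclusion}
The saving $c/\log\norm{a}_1$ in theorem~\ref{thmupper} is best possible apart
from the value of $c$. By theorem~\ref{thmsym} this is witnessed not only by
Ruzsa's special equations, but by almost every symmetric equation in six
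variables. With eight or more variables the typical saving is larger, of order
$(\log\norm{b}_1)^{-1/(k-2)}$. We have not determined the constants $c$ and $C$
in theorem~\ref{thmsym}, and for non-symmetric equations
theorems~\ref{thmupper} and~\ref{thmlower} need not give savings of the same
order.

The argument does not reach genus two. Since $r(N)\leq R(N)$, a bound
$R(N)=O(N^{1/2-\varepsilon})$ for even one equation of genus two would answer in
the negative Ruzsa's question whether $r(N)=N^{1/m-o(1)}$ for every equation of
genus~$m$.

\begin{thebibliography}{GHIM23}

\bibitem[Buk08a]{bukh_eq}
Boris Bukh.
\newblock Non-trivial solutions to a linear equation in integers.
\newblock {\em Acta Arith.}, 131(1):51--55, 2008.

\bibitem[Buk08b]{bukh_dilates}
Boris Bukh.
\newblock Sums of dilates.
\newblock {\em Combin. Probab. Comput.}, 17(5):627--639, 2008.

\bibitem[GHIM23]{ghim}
Ant\'onio Gir\~ao, Eoin Hurley, Freddie Illingworth, and Lukas Michel.
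\newblock Abundance: asymmetric graph removal lemmas and integer solutions to
linear equations.
\newblock arXiv:2310.18202, 2023.

\bibitem[K{\L}06]{kl}
Sergei Konyagin and Izabella {\L}aba.
\newblock Distance sets of well-distributed planar sets for polygonal norms.
\newblock {\em Israel J. Math.}, 152:157--179, 2006.

\bibitem[Ko\'s24]{kosciuszko}
Tomasz Ko\'sciuszko.
\newblock Sets with no solutions to some symmetric linear equations.
\newblock arXiv:2408.10881, 2024.

\bibitem[Li26]{li}
Eric Li.
\newblock A proof of {T}ao's conjecture on sum-difference exponents and
rational complexity.
\newblock arXiv:2612.38451, 2026.

\bibitem[Ruz93]{ruzsa}
Imre~Z. Ruzsa.
\newblock Solving a linear equation in a set of integers. {I}.
\newblock {\em Acta Arith.}, 65(3):259--282, 1993.

\bibitem[Tao25]{tao}
Terence Tao.
\newblock Sum-difference exponents for boundedly many slopes, and rational
complexity.
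\newblock arXiv:2511.15135, 2025.

\bibitem[TV06]{taovu}
Terence Tao and Van~H. Vu.
\newblock {\em Additive Combinatorics}.
\newblock Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
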